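\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[mathscr]{eucal}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Csn}{\mathscr{C}_n}
\newcommand{\Bsn}{\mathscr{B}_n}
\newcommand{\p}{\boldsymbol}
\newcommand{\ib}[1]{\llbracket #1 \rrbracket}
\newcommand{\supp}{\mathsf{supp}}

\title{A Short Proof that Berman Codes\\Achieve BEC Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Natarajan and Krishnan showed that the Berman codes $\Bsn(r,m)$ and their duals $\Csn(r,m)$ achieve the capacity of the binary erasure channel (BEC) under bit-MAP decoding. Their proof relies on a sharp threshold theorem for Boolean functions. We give a short, self-contained proof that uses only linear algebra and basic properties of entropy. Multiplying a codeword by a random function of degree one keeps a chosen bit, sets each other bit to zero with probability one half, and gives a codeword of the next larger code in the family. By Shearer's inequality, the EXIT function of each code is then at most the square of the EXIT function of the next one. Neighbouring codes have almost the same rate, so the theorem follows by repeated squaring. The same bound shows that the block erasure probability vanishes at every rate below capacity, which answers a question of Natarajan and Krishnan.
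\end{abstract}

\section{Introduction} \label{sec:introduction}

\IEEEPARstart{R}{eed-Muller} (RM) codes achieve the capacity of the binary erasure channel (BEC)~\cite{KKMPSU}. Natarajan and Krishnan~\cite{NK} extended this result to two families of binary codes of length $n^m$: the \emph{Berman codes} $\Bsn(r,m)$ and the \emph{dual Berman codes} $\Csn(r,m)$. Both reduce to RM codes when $n=2$. The main theorem of their paper~\cite[Theorem~III.3]{NK} says that for every $n \geq 3$, every BEC of capacity $C \in (0,1)$ and every $R \in [0,C)$, each family contains a sequence of codes of increasing length whose rates tend to $R$ and whose bit erasure probabilities under bit-MAP decoding tend to zero. The purpose of this paper is to prove that theorem by an elementary argument.

\emph{Prior Work.}
The codes go back to Berman~\cite{Berman} and to Blackmore and Norton~\cite{BN}. For $n \geq 3$, the only capacity proof we know is that of~\cite{NK}. It constructs a large group of automorphisms, bounds the orbits of a point stabilizer, and then invokes a criterion of Kumar, Calderbank and Pfister~\cite{KCP}. The difficulty lies in that criterion, which rests on the EXIT area theorem and on an influence inequality for Boolean functions of the type proved in~\cite{KKL,Talagrand}.

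For RM codes there is a second approach, in which weak estimates of a bit are obtained from punctured codes and then combined~\cite{RP,AS,Camellia,PR}. Its simplest form, and the work closest to ours, is due to Pfister~\cite{Pfister}. He combines the estimates from all affine subspaces through the bit by means of Finner's inequality~\cite{Finner}, a functional form of Shearer's inequality~\cite{Shearer}, and obtains vanishing block error probability from a union bound. The use of this inequality to amplify a weak decoding bound is therefore not new here. Much finer results on the BEC are also available for RM codes~\cite{Scaling}; we know these only through their description in~\cite{Pfister}.

\emph{Current Work.}
Let $h$ denote the EXIT function at erasure probability $\epsilon$. Let $\Ds$ be a code in either family and $\Ds'$ the next larger code of the same length in that family. We prove that
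\begin{equation} \label{eq:two}
h(\Ds) \leq \frac{R(\Ds)}{1-\epsilon} \quad \text{and} \quad h(\Ds) \leq h(\Ds')^2.
\end{equation}
The first inequality is a dimension count. The second comes from multiplying codewords by a random function of degree one. Since the rates of $\Ds$ and $\Ds'$ differ by $O(1/\sqrt{m})$, the second inequality can be applied many times before the first one ceases to be useful. This is the whole proof.

\subsection{Comparison with the Proofs for Reed-Muller Codes}

The bounds of~\cite{Pfister} need a random punctured code through the target bit that has nearly the original rate and retains each other coordinate with only a small probability. The natural puncturings of Berman codes, described in~\cite[Section~III-B]{NK}, fix $t$ of the $m$ index variables, and they preserve the rate only if $t=o(\sqrt{m})$. Some coordinate adjacent to the target is then retained with probability at least $1-t/m$, so there is essentially no amplification.

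We avoid this obstacle by multiplying instead of puncturing. The support of our multiplier need not be a product set, we never examine the code induced on it, and no automorphism other than the translations is used. Products of RM codewords are a standard tool (see, e.g.,~\cite{ASW}), and the random parity that serves as our multiplier is the one in Razborov's polynomial approximation of the OR function~\cite{Razborov}. The contribution of this paper is the squaring inequality in~\eqref{eq:two} and the proof built on it.

\subsection{Overview of the Main Results and Organization}

\emph{Section~\ref{sec:codes}.} We recall the recursive definition of the codes and identify their codewords with functions of low degree and the duals of these.

\emph{Section~\ref{sec:capacity}.} We prove~\eqref{eq:two} and deduce Theorem~\ref{thm:main}. It contains the theorem of~\cite{NK} stated above, holds for all $n \geq 2$, and also covers block-MAP decoding. The block-MAP question was left open in~\cite[Section~VI]{NK}, and we are not aware of an earlier answer. No result of~\cite{NK} or of the other cited papers is assumed.

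\emph{Section~\ref{sec:discussion}.} We discuss the reach of the method. In particular, we do not reprove the separate result of~\cite{NK} on a wider class of abelian codes.

\emph{Notation:} We write $\ib{\ell}=\{0,\dots,\ell-1\}$ and $G=\Zb_n$. A binary vector of length $N=n^m$ is viewed as a function of $\p{i}=(i_0,\dots,i_{m-1}) \in G^m$. In the concatenation $\p{v}=(\p{v}_0|\cdots|\p{v}_{n-1})$, the block $\p{v}_l$ is the restriction of $\p{v}$ to $i_{m-1}=l$. The pointwise product of two vectors is $\p{u}\p{v}$ and their inner product is $\langle \p{u},\p{v}\rangle$. The rate of a linear code $\Ds$ is $R(\Ds)$. Entropy is denoted by $H$, and logarithms are natural.

\section{Berman Codes and their Duals} \label{sec:codes}

\subsection{Recursive Definition}

Fix $n \geq 2$ and let $m \geq 1$. Following~\cite{NK}, $\Csn(0,m)$ is the repetition code, $\Csn(m,m)$ is the whole space $\Fb_2^N$, $\Bsn(0,m)$ is the single parity-check code, and $\Bsn(m,m)=\{\p{0}\}$. For $1 \leq r \leq m-1$,
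\begin{itemize}
\item $\Csn(r,m)$ consists of all $(\p{u}+\p{u}_0|\cdots|\p{u}+\p{u}_{n-2}|\p{u})$ with $\p{u} \in \Csn(r,m-1)$ and every $\p{u}_l \in \Csn(r-1,m-1)$;
\item $\Bsn(r,m)$ consists of all $(\p{v}_0|\cdots|\p{v}_{n-1})$ with every $\p{v}_l \in \Bsn(r-1,m-1)$ and $\sum_l \p{v}_l \in \Bsn(r,m-1)$.
\end{itemize}

\subsection{Codewords as Functions of Low Degree}

For any integer $r$, let $V(r,m)$ be the span of the functions $G^m \to \Fb_2$ that depend on at most $r$ of the $m$ variables. Thus $V(r,m)=\{\p{0}\}$ for $r<0$ and $V(r,m)=\Fb_2^N$ for $r \geq m$. The next lemma restates facts from~\cite[Section~II]{NK}. We prove it to keep the paper self-contained.

\begin{lemma} \label{lem:degree}
For $0 \leq r \leq m$ we have $\Csn(r,m)=V(r,m)$ and $\Bsn(r,m)=V(r,m)^\perp$. Further,
\begin{equation*}
\dim V(r,m)=\sum_{w=0}^{r}\binom{m}{w}(n-1)^w.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
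Let $\p{x}_{k,l}$ be the indicator function of $\{\p{i}: i_k=l\}$. The functions $1,\p{x}_{k,0},\dots,\p{x}_{k,n-2}$ form a basis for the functions of the variable $i_k$. A \emph{monomial} is a product of one such function for each $k$, and its degree is the number of non-constant factors. By taking tensor products, the monomials in any given set of variables form a basis for the functions of those variables. Hence the monomials of degree at most $r$ form a basis of $V(r,m)$, which gives the dimension.

The two identities are clear for $r=0$ and $r=m$, and so for $m=1$. Let $1 \leq r \leq m-1$ and use induction on $m$. Grouping monomials by their last factor shows that $V(r,m)$ consists of the functions
\begin{equation*}
\p{f}=\p{u}+\sum_{l \in \ib{n-1}} \p{x}_{m-1,l}\,\p{u}_l=(\p{u}+\p{u}_0|\cdots|\p{u}+\p{u}_{n-2}|\p{u})
\end{equation*}
with $\p{u} \in V(r,m-1)$ and $\p{u}_l \in V(r-1,m-1)$. This is the recursion for $\Csn(r,m)$. Next,
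\begin{equation*}
\langle \p{f},\p{v}\rangle=\Big\langle \p{u},\sum_{l \in \ib{n}}\p{v}_l\Big\rangle+\sum_{l \in \ib{n-1}}\langle \p{u}_l,\p{v}_l\rangle.
\end{equation*}
So $\p{v} \in V(r,m)^\perp$ if and only if $\sum_l \p{v}_l \in V(r,m-1)^\perp$ and $\p{v}_0,\dots,\p{v}_{n-2} \in V(r-1,m-1)^\perp$. These conditions also put $\p{v}_{n-1}$ in $V(r-1,m-1)^\perp$, because that space contains $V(r,m-1)^\perp$. This is the recursion for $\Bsn(r,m)$.
\end{IEEEproof}

\section{Capacity-Related Properties} \label{sec:capacity}

We treat the two families together. Given a code $\Ds_0$ from one of them, define for each integer $t \geq 0$
\begin{equation} \label{eq:chain}
\Ds_t=
\begin{cases}
V(r+t,m) & \text{if } \Ds_0=\Csn(r,m),\\
V(r-t,m)^\perp & \text{if } \Ds_0=\Bsn(r,m).
\end{cases}
\end{equation}

\subsection{Automorphisms, Products and Rates}

Let
\begin{equation*}
\beta_m=\max_{0 \leq w \leq m}\binom{m}{w}\frac{(n-1)^w}{n^m}.
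\end{equation*}
This is the largest point mass of a binomial distribution with $m$ trials and success probability $(n-1)/n$. By Stirling's formula, $\beta_m \leq \kappa/\sqrt{m}$ for a constant $\kappa$ that depends only on $n$.

\begin{lemma} \label{lem:properties}
For every $t \geq 0$,
\begin{enumerate}
\item $\Ds_t$ is transitive,
\item $\p{g}\p{c} \in \Ds_{t+1}$ for all $\p{g} \in V(1,m)$ and $\p{c} \in \Ds_t$, and
\item $R(\Ds_{t+1}) \leq R(\Ds_t)+\beta_m$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\emph{Part 1}. A translation of $G^m$ does not change the set of variables on which a function depends. It therefore preserves each $V(s,m)$ and its dual.

\emph{Part 2}. A function of one variable times a function of $s$ variables depends on at most $s+1$ variables. Hence $\p{g}\,V(s,m) \subset V(s+1,m)$. If $\p{c} \in V(s,m)^\perp$ and $\p{f} \in V(s-1,m)$, it follows that $\langle \p{g}\p{c},\p{f}\rangle=\langle \p{c},\p{g}\p{f}\rangle=0$. Hence $\p{g}\,V(s,m)^\perp \subset V(s-1,m)^\perp$.

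\emph{Part 3}. This follows from the dimension formula in Lemma~\ref{lem:degree}.
\end{IEEEproof}

\subsection{A Weak Bound on the EXIT Function}

Fix $\epsilon \in (0,1)$. The BEC erases a random set $E \subset G^m$, which contains each coordinate independently with probability $\epsilon$. Call a coordinate $\p{i}$ \emph{ambiguous} for a linear code $\Ds$ if there is a \emph{witness} $\p{c} \in \Ds$ with
\begin{equation*}
\p{c}(\p{i})=1 \quad \text{and} \quad \supp(\p{c}) \subset E \cup \{\p{i}\}.
\end{equation*}
This event depends only on $E \setminus \{\p{i}\}$. If $\Ds$ is transitive, its probability is the same for all $\p{i}$. This probability is the EXIT function at $\epsilon$, and we denote it by $h(\Ds)$.

By linearity, the bit-MAP decoder fails at $\p{i}$ exactly when $\p{i}$ is both erased and ambiguous. The block-MAP decoder fails exactly when this happens for some $\p{i}$. So the bit and block erasure probabilities satisfy
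\begin{equation} \label{eq:PbPB}
P_b=\epsilon\, h(\Ds) \quad \text{and} \quad P_B \leq N P_b.
\end{equation}

The following bound is a weak form of the area theorem. Bounds of this kind are also the starting point in~\cite{AS,PR,Pfister}.

\begin{lemma} \label{lem:weak}
Every transitive linear code $\Ds$ satisfies $h(\Ds) \leq R(\Ds)/(1-\epsilon)$.
\end{lemma}
\begin{IEEEproof}
Choose a witness for each coordinate that is ambiguous and not erased. On the unerased coordinates these witnesses are distinct unit vectors, so there are at most $\dim \Ds$ of them. Their expected number is $N(1-\epsilon)h(\Ds)$.
\end{IEEEproof}

\subsection{Squaring the EXIT Function}

We need one case of Shearer's inequality~\cite{Shearer}, which is also a case of~\cite[Corollary~2.5]{Pfister}. We include the usual entropy proof.

\begin{lemma} \label{lem:shearer}
Let $J$ be a finite set, $\mu=\prod_{j \in J}\mu_j$ a product distribution on $\{0,1\}^J$, and $\Es,\Fs \subset \{0,1\}^J$. Let $A$ be a random subset of $J$ with $\Pr(j \in A)=1/2$ for all $j$. Suppose that, for every possible value of $A$, each vector that agrees on $A$ with a member of $\Es$ belongs to $\Fs$. Then $\mu(\Es) \leq \mu(\Fs)^2$.
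\end{lemma}
\begin{IEEEproof}
Assume $\mu(\Es)>0$, and let $Z$ have the distribution $\nu=\mu(\,\cdot\,|\Es)$. Order $J$ and put
\begin{equation*}
a_j=\Eb[-\log \mu_j(Z_j)]-H(Z_j|Z_{<j}).
\end{equation*}
By the chain rule, $\sum_{j \in J}a_j=\Eb\log\frac{\nu(Z)}{\mu(Z)}=-\log\mu(\Es)$.

Fix a value of $A$, and let $\mu_A,\nu_A$ be the marginals on $A$. The chain rule and the fact that conditioning reduces entropy give $H(Z_A) \geq \sum_{j \in A}H(Z_j|Z_{<j})$. Using this and then Jensen's inequality,
\begin{align*}
\sum_{j \in A}a_j &\geq \Eb\log\frac{\nu_A(Z_A)}{\mu_A(Z_A)} \\
&\geq -\log \sum_{z:\,\nu_A(z)>0}\mu_A(z) \;\geq\; -\log\mu(\Fs).
\end{align*}
The last step holds because every $z$ in the sum is the restriction to $A$ of a member of $\Es$, so all its extensions lie in $\Fs$. Averaging over $A$ gives $-\frac{1}{2}\log\mu(\Es) \geq -\log\mu(\Fs)$.
\end{IEEEproof}

We now come to the main step.

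\begin{lemma} \label{lem:square}
For every $t \geq 0$, we have $h(\Ds_t) \leq h(\Ds_{t+1})^2$.
\end{lemma}
\begin{IEEEproof}
Let $J=G^m \setminus \{\p{0}\}$. Let $\Es$ and $\Fs$ be the sets of erasure patterns $E \subset J$ under which the coordinate $\p{0}$ is ambiguous for $\Ds_t$ and for $\Ds_{t+1}$, respectively.

Choose independent uniform bits $\lambda_{k,l}$ for $k \in \ib{m}$ and $l \in G \setminus \{0\}$, and define
\begin{equation*}
\p{g}(\p{i})=1+\sum_{k:\, i_k \neq 0}\lambda_{k,i_k}, \qquad A=\{\p{i} \in J: \p{g}(\p{i})=1\}.
\end{equation*}
Then $\p{g} \in V(1,m)$ and $\p{g}(\p{0})=1$. For $\p{i} \in J$ the sum is not empty, so $\Pr(\p{i} \in A)=1/2$.

Suppose that $E \in \Es$ has the witness $\p{c} \in \Ds_t$, and that $E'$ agrees with $E$ on $A$. By Lemma~\ref{lem:properties}, $\p{g}\p{c}$ belongs to $\Ds_{t+1}$. It equals $1$ at $\p{0}$, and the rest of its support lies in $E \cap A \subset E'$. So $\p{g}\p{c}$ is a witness for $E' \in \Fs$, and Lemma~\ref{lem:shearer} applies.
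\end{IEEEproof}

\subsection{Achieving the BEC Capacity}

\begin{theorem} \label{thm:main}
Fix $n \geq 2$ and a BEC of capacity $C=1-\epsilon \in (0,1)$.
\begin{enumerate}
\item If $\Csn(r,m)$ or $\Bsn(r,m)$ has rate at most $C-2\delta$, where $\delta>0$, then for that code
\begin{equation*}
P_b \leq \exp\big(-\delta\,2^{\lfloor \delta/\beta_m \rfloor}\big) \quad \text{and} \quad P_B \leq n^m P_b.
\end{equation*}
\item Let $R \in [0,C)$. Each of the families $\{\Csn(r,m)\}$ and $\{\Bsn(r,m)\}$ contains a sequence of codes with strictly increasing lengths and rates converging to $R$. Along every such sequence, $P_b \to 0$ and $P_B \to 0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
\emph{Part 1}. Let $\Ds_0$ be the given code and $t=\lfloor \delta/\beta_m \rfloor$. By Lemma~\ref{lem:properties}, $R(\Ds_t) \leq C-\delta$. Applying Lemma~\ref{lem:square} $t$ times and then Lemma~\ref{lem:weak},
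\begin{equation*}
h(\Ds_0) \leq h(\Ds_t)^{2^t} \leq \left(\frac{C-\delta}{C}\right)^{2^t} \leq \exp(-\delta\,2^t).
\end{equation*}
The claim now follows from~\eqref{eq:PbPB}.

\emph{Part 2}. As $r$ runs from $0$ to $m$, the rate of $\Csn(r,m)$ climbs from $n^{-m} \leq \beta_m$ to $1$ in steps of size at most $\beta_m$. The rate of $\Bsn(r,m)$ is one minus this. So for each $m$, each family has a code of length $n^m$ whose rate is within $\beta_m$ of $R$, and $\beta_m \to 0$.

Along any sequence as in the statement, Part~1 eventually applies with $\delta=(C-R)/3$. Since $\beta_m \leq \kappa/\sqrt{m}$, both $P_b$ and $P_B$ are then at most
\begin{equation*}
n^m\exp\big(-\delta\,2^{\delta\sqrt{m}/\kappa-1}\big),
\end{equation*}
which tends to zero.
\end{IEEEproof}

\section{Discussion} \label{sec:discussion}

We derived the capacity theorem for Berman codes and their duals from a dimension count and one squaring inequality. The codes entered only through the three properties in Lemma~\ref{lem:properties}. For bit-MAP decoding it is enough that the rate step $\beta_m$ tends to zero; its speed was used only for block-MAP decoding.

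Two questions lie outside what we have proved.
\begin{enumerate}
\item For odd $n$, a separate theorem~\cite[Theorem~IV.3]{NK} gives bit-MAP capacity for abelian codes whose zero-sets are merely required to be symmetric. Our argument needs multiplication by $V(1,m)$ to lead to a code of nearly the same rate, and symmetry of the zero-set does not guarantee this. It would be interesting to have an equally elementary proof for that class.
\item We considered only the BEC. It is natural to ask whether the multipliers of Lemma~\ref{lem:square} can be combined with the likelihood-ratio argument of~\cite{Pfister} to treat Berman codes on all binary-input memoryless symmetric channels.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{KKMPSU}
S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

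\bibitem{NK}
L.~P. Natarajan and P.~Krishnan, ``Berman codes: A generalization of Reed--Muller codes that achieve BEC capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023. Numbering follows arXiv:2202.09981.

\bibitem{Berman}
S.~D. Berman, ``Semisimple cyclic and Abelian codes. II,'' \emph{Cybernetics}, vol.~3, 1967.

\bibitem{BN}
T.~Blackmore and G.~H. Norton, ``On a family of Abelian codes and their state complexities,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{KCP}
S.~Kumar, R.~Calderbank, and H.~D. Pfister, ``Beyond double transitivity: Capacity-achieving cyclic codes on erasure channels,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2016.

\bibitem{KKL}
J.~Kahn, G.~Kalai, and N.~Linial, ``The influence of variables on Boolean functions,'' in \emph{Proc. IEEE FOCS}, 1988.

\bibitem{Talagrand}
M.~Talagrand, ``On Russo's approximate zero-one law,'' \emph{Ann. Probab.}, vol.~22, 1994.

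\bibitem{RP}
G.~Reeves and H.~D. Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.

\bibitem{AS}
E.~Abbe and C.~Sandon, ``A proof that Reed--Muller codes achieve Shannon capacity on symmetric channels,'' in \emph{Proc. IEEE FOCS}, 2023.

\bibitem{Camellia}
E.~Abbe and C.~Sandon, ``Reed--Muller codes have vanishing bit-error probability below capacity: A simple tighter proof via camellia boosting,'' preprint, 2023.

\bibitem{PR}
H.~D. Pfister and G.~Reeves, ``From symmetry to capacity: Nested codes on binary memoryless symmetric channels,'' arXiv:2504.15394.

\bibitem{Pfister}
H.~D. Pfister, ``Yet another proof that Reed--Muller codes achieve capacity,'' arXiv:2612.50946, Dec. 2026.

\bibitem{Finner}
H.~Finner, ``A generalization of H\"older's inequality and some probability inequalities,'' \emph{Ann. Probab.}, vol.~20, 1992.

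\bibitem{Shearer}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol.~43, 1986.

\bibitem{Scaling}
``Optimal finite-length scaling for Reed--Muller codes on the BEC,'' arXiv:2612.22719, Dec. 2026.

\bibitem{ASW}
E.~Abbe, A.~Shpilka, and A.~Wigderson, ``Reed--Muller codes for random erasures and errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{Razborov}
A.~A. Razborov, ``Lower bounds on the size of bounded depth circuits over a complete basis with logical addition,'' \emph{Math. Notes}, vol.~41, 1987.

\end{thebibliography}

\end{document}
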